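\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amssymb}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\SSp}{Sp}
\newcommand{\Lg}{\mathfrak g}
\newcommand{\Lh}{\mathfrak h}
\newcommand{\Lt}{\mathfrak t}
\newcommand{\Lsl}{\mathfrak{sl}}
\newcommand{\Lsp}{\mathfrak{sp}}
\newcommand{\bbC}{\mathbb C}
\newcommand{\CE}{\mathcal E}
\newcommand{\CH}{\mathcal H}
\newcommand{\CI}{\mathcal I}

\newtheorem*{Theor*}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem*{MainLemma*}{Basic Lemma}

\title[Invariant connections and the Euler field]
{Invariant linear connections on nilpotent orbits\\ and the Euler vector field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, without tables of representations, of the
Pikulin--Tevelev theorem on invariant linear connections on nilpotent
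orbits and their coverings.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a homogeneous space of a Lie group $G$. The question whether
$X$ carries an invariant linear connection goes back to \cite{No},
\cite{Wa}, \cite{Vi}. Pikulin and Tevelev \cite{PT} answered it for
adjoint orbits of complex reductive groups and their coverings. They
reduced it to nilpotent orbits of simple groups and obtained the
following result, which we prove here in a simpler way.

\begin{Theor*}
Let $X$ be a non-zero nilpotent orbit in the Lie algebra $\Lg$ of a
simply-connected simple complex algebraic group $G$. Then each of the
conditions below implies the other two:
\begin{itemize}
\item[(a)] $X$ carries an invariant linear connection;
\item[(b)] some covering of $X$ carries an invariant linear connection;
\item[(c)] $G\cong\SSp_{2n}$ for some $n\ge1$, and $X$ is the orbit of a
highest root vector.
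\end{itemize}
\end{Theor*}

Connections are understood to be holomorphic, which includes the
algebraic ones. The zero orbit is a point and is tacitly excluded in
\cite{PT}.

The original proof has two halves. In the first, the connection is
encoded by a linear map $\Lg\to\End\Lg/\Lh$, where $\Lh$ is the isotropy
algebra. After averaging, this map is shown to be $\Lsl_2$-equivariant,
then to be a representation, and then to have an open orbit. The second
half goes through the six entries in Vinberg's list \cite{Vi} of such
representations, with the help of Elashvili's tables \cite{El} of generic
stabilizers. There are also general theorems that single out the
symplectic group in closely related settings, see \cite[Theorem~3]{BK},
\cite[Theorem~1.2]{Pa}, and \cite{Kn}.

We use none of these results. The first half is replaced by one
inequality for the homogeneity degree of an invariant tensor. It allows us
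to make the connection invariant under dilations, and it then forces the
torsion, the curvature, and the covariant derivative of the symplectic
form to vanish. The second half is replaced by one equation: a nilpotent
element is isotropic for the Killing form. Only textbook facts are
assumed, namely the basic theory of semisimple Lie algebras (including the
Jacobson--Morozov theorem) and the existence of affine coordinates for a
connection without torsion and curvature.

Several ideas are borrowed. The plan of passing through a flat connection
to a module comes from \cite{PT}, and so does the shifted $\Lsl_2$-triple
in the proof of Lemma~1 (see \cite[Lemma~4]{PT}). Homogeneity degrees on a
nilpotent orbit are read off from an $\Lsl_2$-triple in \cite{BK}. The
computation in Lemma~2 was made by Panyushev \cite[Proposition~1.4]{Pa}
for the extreme vectors of an irreducible module. We make it for all
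weight vectors, which gives the multiplicities at the same time. The
remark on roots divisible by two is in \cite[\S3]{Kn}. Our main
contribution is the inequality of Lemma~1 and its use in \S2.

Two auxiliary lemmas are proved in \S1. The Basic Lemma of \S2 states that
an orbit with an invariant connection is locally parametrized by the
moment map of a symplectic module. The Theorem is deduced in \S3.

\section*{\S1. Basics on invariant tensors and symplectic modules}

Fix $e\in X$ and an $\Lsl_2$-triple $(e,h,f)$ with $[h,e]=2e$. The Killing
form is denoted by $(\ ,\ )$. Consider the vector fields
$$
\xi^*(x)=[\xi,x]\quad(\xi\in\Lg),\qquad Z(x)=2x.
$$
The Euler field $Z$ is $G$-invariant and $Z(e)=h^*(e)$, so $Z$ is tangent
to $X$.

Let $U$ be a connected open neighbourhood of $e$ in $X$, in the classical
topology. We call a tensor field or a connection on $U$ \emph{invariant}
if it is preserved by the local flows of all the fields $\xi^*$. These
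fields span every tangent space, so an invariant tensor field is
determined by its value at $e$. Hence the space $\CI^p_q$ of invariant
sections of $(TU)^{\otimes p}\otimes(T^*U)^{\otimes q}$ is
finite-dimensional. The Lie derivative $L_Z$ acts on it. For example, the
Kirillov--Kostant symplectic form $\omega\in\CI^0_2$ is given by
\begin{equation}\label{KK}
\omega_x(\xi^*,\eta^*)=(x,[\xi,\eta]).
\end{equation}
The right-hand side is linear in $x$, and $Z$ commutes with $\xi^*$ and
$\eta^*$. Thus $L_Z\omega=2\omega$.

\begin{Lemma}
Every eigenvalue of $L_Z$ on $\CI^p_q$ is an integer not less than $q-p$.
\end{Lemma}

\begin{proof}
On $T=T_eX=[e,\Lg]$ consider the operators $\CE=\ad e$ and
$\CH=\ad h-\Id$. An irreducible $\Lsl_2$-summand of $\Lg$ with weights
$-k,-k+2,\dots,k$ contributes to $T$ a Jordan block of $\CE$ of size $k$,
on which $\CH$ has the eigenvalues $-k+1,-k+3,\dots,k-1$. So $\CE$ and
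$\CH$ are the images of $e$ and $h$ under some representation of $\Lsl_2$
in $T$.

If a vector field $Y$ vanishes at $e$ and has linear part $A\in\End T$
there, then $(L_YS)(e)=-A\cdot S(e)$ for any tensor field $S$. Here the
dot is the natural action of the Lie algebra $\End T$ on tensors. The
fields $e^*$ and $h^*-Z$ vanish at $e$, with linear parts $\CE$ and
$\CH-\Id$, and $\Id$ acts on tensors of type $(p,q)$ as the scalar $p-q$.
Therefore, if $0\ne S\in\CI^p_q$ and $L_ZS=cS$, then
$$
\CE\cdot S(e)=0,\qquad \CH\cdot S(e)=(c+p-q)\,S(e).
$$
Thus $S(e)$ is a highest vector in a finite-dimensional $\Lsl_2$-module,
and its weight $c+p-q$ is a non-negative integer.
\end{proof}

A \emph{symplectic module} is a finite-dimensional $\Lg$-module $V$ with
an invariant symplectic form, again denoted by $\omega$. Its \emph{moment
map} is the $G$-equivariant quadratic map $\mu\colon V\to\Lg$ defined by
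$$
(\mu(v),\xi)=\tfrac12\,\omega(\xi v,v)\qquad(\xi\in\Lg).
$$

\begin{Lemma}
Let $V$ be a symplectic module on which $\Lg$ acts non-trivially. If
$(\mu(v),\mu(v))=0$ for all $v\in V$, then $\Lg\cong\Lsp_{2n}$ and $V$ is
the direct sum of the standard module $\bbC^{2n}$ and a trivial module.
\end{Lemma}

\begin{proof}
Fix a Cartan subalgebra $\Lt$ and a weight $\lambda\ne0$ of $V$. Given a
non-zero $u\in V_\lambda$, choose $u'\in V_{-\lambda}$ with
$\omega(u,u')=1$. Then
$$
\mu(u+u')=\mu(u)+t+\mu(u'),\qquad
\mu(u)\in\Lg_{2\lambda},\quad \mu(u')\in\Lg_{-2\lambda},
$$
where $(t,\xi)=\omega(\xi u,u')$. This functional vanishes on root vectors
and equals $\lambda$ on $\Lt$, so $t$ is the element of $\Lt$ dual to
$\lambda$. The hypothesis for $v=u+u'$ now reads
$$
2(\mu(u),\mu(u'))=-(\lambda,\lambda)\ne0.
$$
Hence $\mu(u)\ne0$, and $2\lambda$ is a root. Moreover,
$\mu\colon V_\lambda\to\Lg_{2\lambda}\cong\bbC$ is a complex quadratic
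form that vanishes only at the origin, so $\dim V_\lambda=1$.

Include $\alpha=2\lambda$ in a system of simple roots. All the Cartan
integers $\langle\alpha,\beta^\vee\rangle$ are even, so every edge of the
Dynkin diagram at $\alpha$ is double and has $\alpha$ as its long end.
This means that $\Lg$ is of type $C_n$ (where $C_1=A_1$, $C_2=B_2$) and
that $\alpha$ is one of the long roots $\pm2\varepsilon_i$. By Weyl
symmetry, the non-zero weights of $V$ are exactly
$\pm\varepsilon_1,\dots,\pm\varepsilon_n$, each with multiplicity one. The
lemma follows, since a module is determined by its character.
\end{proof}

\section*{\S2. From an invariant connection to a symplectic module}

\begin{MainLemma*}
If $U$ carries an invariant linear connection, then there is a symplectic
module $V$ whose moment map takes some open subset of $V$ isomorphically
onto a neighbourhood of $e$ in $X$.
\end{MainLemma*}

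\begin{proof}
Let $\nabla^0$ be the given connection. The difference of two connections
is a tensor field of type $(1,2)$, and hence so is the Lie derivative
$L_Z\nabla^0$. It is invariant because $Z$ and $\nabla^0$ are. By Lemma~1
the operator $L_Z$ is invertible on $\CI^1_2$, so $L_Z\nabla^0=L_ZS$ for
some $S\in\CI^1_2$. Then
$$
\nabla=\nabla^0-S
$$
is an invariant connection that is also preserved by the flow of $Z$.

Consequently its torsion $\sigma\in\CI^1_2$, its curvature
$\rho\in\CI^1_3$, and the tensor $\nabla\omega\in\CI^0_3$ satisfy
$$
L_Z\sigma=0,\qquad L_Z\rho=0,\qquad L_Z(\nabla\omega)=2\,\nabla\omega.
$$
By Lemma~1 the eigenvalues of $L_Z$ on these three spaces are at least
$1$, $2$, and $3$, respectively. So all three tensors vanish.

Since $\sigma=0$ and $\rho=0$, a neighbourhood of $e$ can be identified
with a domain in a vector space $V$ so that $\nabla$ becomes the standard
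connection. Since $\nabla\omega=0$, the form $\omega$ becomes constant.
The fields $\xi^*$ preserve $\nabla$, so they are affine, say
$\xi^*(v)=A_\xi v+b_\xi$. The formula $\xi(v,s)=(A_\xi v+sb_\xi,0)$ then
defines a representation of $\Lg$ in $V\oplus\bbC$. By complete
reducibility it has an invariant vector $(v_0,1)$, and we move the origin
to $v_0$. Now $V$ is a symplectic module and $\xi^*(v)=\xi v$.

Let $x\in X$ be the point with coordinate $v$. By \eqref{KK} and the
invariance of $\omega$,
$$
(x,[\xi,\eta])=\omega(\xi v,\eta v)=\tfrac12\,\omega([\xi,\eta]v,v)
=(\mu(v),[\xi,\eta])
$$
for all $\xi,\eta\in\Lg$. As $[\Lg,\Lg]=\Lg$, we get $x=\mu(v)$.
\end{proof}

\section*{\S3. Proof of the Theorem}

For $(a)\Rightarrow(b)$, take the identity covering.

To prove $(c)\Rightarrow(a)$, consider the moment map of the standard
module $\bbC^{2n}$ of $G=\SSp_{2n}$. The group is transitive on
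$\bbC^{2n}\setminus\{0\}$. Every quadratic form on $\bbC^{2n}$ can be
written as $\omega(\xi v,v)$ with $\xi\in\Lsp_{2n}$, so $\mu(v)=\mu(v')$
exactly when $v'=\pm v$. In particular, $\mu$ sends a highest vector to a
non-zero vector of weight $2\varepsilon_1$, that is, to a highest root
vector. Thus $\mu$ induces an isomorphism of homogeneous spaces
\begin{equation}\label{min}
(\bbC^{2n}\setminus\{0\})/\{\pm1\}\ \cong\ X_{\min},
\end{equation}
where $X_{\min}$ is the orbit of a highest root vector. The standard
connection on $\bbC^{2n}$ is preserved by all invertible linear maps, so
it descends to an invariant algebraic connection on $X_{\min}$.

It remains to prove $(b)\Rightarrow(c)$. A covering is an equivariant
local isomorphism, so a local section transfers the connection to a
neighbourhood $U$ of $e$. Let $V$ be the module given by the Basic Lemma.
The action on $V$ is non-trivial, because $0\ne e\in\mu(V)$. Since
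$(x,x)=0$ for every nilpotent $x$, the polynomial $(\mu(v),\mu(v))$
vanishes on a non-empty open subset of $V$, and hence everywhere. By
Lemma~2, $G\cong\SSp_{2n}$ and $V=\bbC^{2n}\oplus V^{\Lg}$.

The summand $V^{\Lg}$ is $\omega$-orthogonal to $\Lg V=\bbC^{2n}$, so it
does not contribute to $\mu$, and $\omega$ restricts to an invariant
symplectic form on $\bbC^{2n}$. Hence $e=\mu(v)$ for some non-zero
$v\in\bbC^{2n}$, and $X=X_{\min}$ by \eqref{min}. \qed

\end{document}
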